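\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inspc}{\mathrm{inspc}}
\newcommand{\inspp}{\mathrm{inspp}}
\newcommand{\insc}{\mathrm{insc}}
\newcommand{\insp}{\mathrm{insp}}
\newcommand{\inpc}{\mathrm{inpc}}
\newcommand{\inpp}{\mathrm{inpp}}
\newcommand{\ispc}{\mathrm{ispc}}
\newcommand{\ispp}{\mathrm{ispp}}

\title{Ramsey-type problems on induced covers and induced partitions:
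arbitrary forbidden families and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced SP-cover number and the induced SP-partition number of a graph are the least numbers of induced stars and paths needed to cover and to partition its vertex set. Chiba and Furuya determined the finite families of connected graphs whose exclusion bounds these invariants on connected graphs. We solve the problem for all families, finite or infinite, with connected or disconnected members, and we do the same for six related invariants.

We also determine the growth of the bounds. If the obstructions with parameter $n$ other than the complete graph are excluded, then each invariant is at most $(n\chi)^{O(n)}$, where $\chi$ is the chromatic number, and this is best possible up to the constant factor in the exponent. The optimal constants in the theorem of Chiba and Furuya are $2^{\Theta(n^{2})}$, whereas their proof gives constants that are at least doubly exponential in $n$.
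\end{abstract}

\section{Introduction}\label{sec1}

Throughout, graphs are finite and simple, and undefined notation follows \cite{D}. A graph $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and $G$ is \emph{$\HH$-free} if it contains no member of the family $\HH$. The notation $\HH_1\le\HH_2$ means that each member of $\HH_2$ contains a member of $\HH_1$, so that $\HH_1$-free graphs are $\HH_2$-free. As usual, $K_n$ and $P_n$ are the complete graph and the path on $n$ vertices, $K_{1,n}$ is the star with $n$ leaves, and $mH$ is the disjoint union of $m$ copies of $H$.

Every sufficiently large connected graph contains $K_n$, $K_{1,n}$ or $P_n$ \cite[Proposition~9.4.1]{D}. The \emph{Ramsey-type problem} for an invariant $\mu$ asks for the corresponding statement with $\mu$ in place of the order. That is, it asks which families $\HH$ have the following property.
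\begin{description}
\item[(P-$\mu$)] The invariant $\mu$ is bounded on the class of connected $\HH$-free graphs.
\end{description}
Such problems have been solved for domination and matching parameters and for path covers, among others \cite{CF0,CFKP,F,Sun,SH}. For the chromatic number $\chi$ and finite $\HH$, the problem amounts to the conjecture of Gy\'arf\'as \cite{G} and Sumner \cite{S} that excluding a tree bounds $\chi$ by a function of the clique number $\omega$. The conjecture remains open; see \cite{BB} for recent progress.

With this conjecture in view, Chiba and Furuya \cite{CF} considered the least number $\inspc(G)$ of induced stars and paths covering $V(G)$, and the least number $\inspp(G)$ of them partitioning $V(G)$. These invariants satisfy $\chi(G)/2\le\inspc(G)\le\inspp(G)$. Chiba and Furuya solved both Ramsey-type problems under two hypotheses: $\HH$ is finite, and its members are connected. Their characterization fails if either hypothesis is dropped. Its constants come from about $8n$ nested applications of Ramsey's theorem, where $n$ is the parameter of the excluded graphs.

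We remove both hypotheses, and so determine all hereditary classes whose connected members have bounded $\inspc$ or $\inspp$. We also find the optimal bounds, up to a constant factor in the exponent. The bounds show that, once the obstructions are excluded, both invariants are polynomially tied to the chromatic number.

\subsection{Fundamental definitions}\label{sec1.1}

Let $G$ be a graph. We write $N(v)$ for the neighborhood of a vertex $v$, and $B_r(v)$ for the set of vertices at distance at most $r$ from $v$. For $X\subseteq V(G)$, put $B_r(X)=\bigcup_{v\in X}B_r(v)$ and $N[X]=B_1(X)$. The set $X$ \emph{dominates} $Y$ if $Y\subseteq N[X]$. For a path $Q$ we abbreviate $N[V(Q)]$ to $N[Q]$. A path is \emph{isometric} if it is a shortest path between its ends. Isometric paths are induced, and their subpaths are isometric. A single vertex counts as both a star and a path.

Each of the following eight invariants from \cite{CF} is the least number of pieces of the given kind whose vertex sets cover or partition $V(G)$.
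\begin{center}
\begin{tabular}{l|cc}
pieces & cover & partition\\ \hline
induced stars and induced paths & $\inspc$ & $\inspp$\\
induced stars & $\insc$ & $\insp$\\
induced paths & $\inpc$ & $\inpp$\\
isometric paths & $\ispc$ & $\ispp$
\end{tabular}
\end{center}
From now on, $\mu$ denotes any one of them.

We write $R(s,t)$ and $R(r,s,t)$ for the Ramsey numbers with two and three colors. We use the classical bounds (see \cite{GG})
\begin{equation}\label{eq-ramsey}
R(s+1,t+1)\le\binom{s+t}{s},\qquad R(r+1,s+1,t+1)\le\frac{(r+s+t)!}{r!\,s!\,t!}.
\end{equation}
Applying $1+ms/i\le(1+s/i)^m$ for $1\le i\le w$, we also have
\begin{equation}\label{eq-binom}
\binom{ms+w}{w}\le\binom{s+w}{w}^{m}\qquad(m,s,w\ge1).
\end{equation}

\subsection{Main results}\label{sec1.2}

Let $n\ge4$. The tree $S_n^*$ is obtained from $K_{1,n}$ by subdividing each edge once, and $\tilde S_n$ consists of $n$ triangles sharing one vertex. The other obstructions are built on a path $p_0p_1\cdots p_\ell$. For $1\le i\le\ell-1$, an \emph{attachment at $i$} adds new vertices in one of five ways.
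\begin{itemize}
\setlength{\itemsep}{0pt}
\item Type 1: one vertex with neighborhood $\{p_i\}$.
\item Type 2: one vertex with neighborhood $\{p_i,p_{i+1}\}$.
\item Type 3: $n-1$ vertices, each with neighborhood $\{p_{i-1},p_{i+1}\}$.
\item Type 4: one vertex with neighborhood $\{p_{i-1},p_{i+1}\}$.
\item Type 5: one vertex with neighborhood $\{p_{i-1},p_i,p_{i+1}\}$.
\end{itemize}
The graph $F_n^{(t)}$ of \cite{CF} is obtained from $p_0p_1\cdots p_{2n}$ by a single attachment of type $t$ at $n$, followed by the deletion of $p_0$ if $t=2$.

\begin{thmA}[Chiba and Furuya \cite{CF}]
A finite family $\HH$ of connected graphs satisfies {\rm(P-$\inspc$)} if and only if $\HH\le\{K_n,S_n^*,F_n^{(1)},F_n^{(2)},F_n^{(3)}\}$ for some $n\ge4$. It satisfies {\rm(P-$\inspp$)} if and only if $\HH\le\{K_n,S_n^*,\tilde S_n,F_n^{(1)},F_n^{(2)},F_n^{(4)},F_n^{(5)}\}$ for some $n\ge4$.
\end{thmA}

Let $\FF_n^{(t)}$ be the family of all graphs obtained from a path, of any length, by attachments of type $t$ at $n$ indices that pairwise differ by at least $4$. We define $\OO_n(\mu)$ as follows.
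\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l}
$\mu$ & $\OO_n(\mu)$\\ \hline
$\inspc$ & $\{S_n^*\}\cup\FF_n^{(1)}\cup\FF_n^{(2)}\cup\FF_n^{(3)}$\\
$\inspp$ & $\{S_n^*,\tilde S_n\}\cup\FF_n^{(1)}\cup\FF_n^{(2)}\cup\FF_n^{(4)}\cup\FF_n^{(5)}$\\
$\insc$ & $\{S_n^*,P_n\}$\\
$\insp$ & $\{S_n^*,\tilde S_n,P_n\}$\\
$\inpc$, $\ispc$ & $\{K_{1,n}\}\cup\FF_n^{(1)}\cup\FF_n^{(2)}$\\
$\inpp$, $\ispp$ & $\{K_{1,n}\}\cup\FF_n^{(1)}\cup\FF_n^{(2)}\cup\FF_n^{(4)}\cup\FF_n^{(5)}$
\end{tabular}
\end{center}

\begin{thm}\label{thm-char}
Let $\HH$ be an arbitrary family of graphs.
\begin{enumerate}[\upshape(i)]
\item The family $\HH$ satisfies {\rm(P-$\mu$)} if and only if $\HH\le\{K_n\}\cup\OO_n(\mu)$ for some $n\ge4$.
\item The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item on connected $\HH$-free graphs, $\mu$ is bounded by a function of $\omega$;
\item on connected $\HH$-free graphs, $\mu$ is bounded by a polynomial in $\chi$;
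\item $\HH\le\OO_n(\mu)$ for some $n\ge4$.
\end{enumerate}
\end{enumerate}
\end{thm}

The family $\{K_n\}\cup\OO_n(\inspc)$ excludes no graph $F_m^{(1)}$, so it is not covered by Theorem~A; the same holds for $\inspp$. For $\insc$ and $\insp$, the lists in (i) are those of \cite[Theorem~5.1]{CF}, and the new content lies in the bounds below.

\begin{thm}\label{thm-bound}
Let $n\ge4$, and let $G$ be a connected $\OO_n(\mu)$-free graph.
\begin{enumerate}[\upshape(i)]
\item We have $\mu(G)\le(n\chi(G))^{1000n}$.
\item Let $w\ge\omega(G)$ be an integer, and assume that $w\le n$ if $\mu\in\{\inspc,\insc\}$. Then $\mu(G)\le\binom{n+w}{n}^{1000n}$.
\end{enumerate}
Both bounds are sharp up to the constant factor in the exponent:
\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{2}
\item For all $n\ge4000$ and $k,w\ge2$, there are connected $\{K_{1,n},P_n\}$-free, and hence $\OO_n(\mu)$-free, graphs $G_1$ and $G_2$ such that
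\[
\chi(G_1)=k,\quad\mu(G_1)\ge(nk)^{n/1000},\qquad
\omega(G_2)\le w,\quad\mu(G_2)\ge\tbinom{n+w}{n}^{n/1000}.
\]
\end{enumerate}
\end{thm}

Every member of $\FF_n^{(t)}$ contains $F_n^{(t)}$, since a middle attachment has at least $n$ path vertices on each side. Also, $F_n^{(t)}$ contains $P_n$. Hence the case $w=n-1$ shows that, for each of the two lists in Theorem~A, the largest value of the invariant on the connected graphs excluding that list is $2^{\Theta(n^2)}$.

For finite families the obstructions can again be reduced to a finite list.

\begin{cor}\label{cor-finite}
Let $\OO_n'(\mu)$ be obtained from $\OO_n(\mu)$ by replacing each family $\FF_n^{(t)}$ with the single graph $nF_n^{(t)}$. A finite family $\HH$ of graphs satisfies {\rm(P-$\mu$)} if and only if $\HH\le\{K_n\}\cup\OO_n'(\mu)$ for some $n\ge4$.
\end{cor}

A connected graph contained in $nF_n^{(t)}$ is contained in $F_n^{(t)}$. Thus Corollary~\ref{cor-finite} includes Theorem~A and \cite[Theorems~5.1 and~5.2]{CF}.

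Section~\ref{sec2} treats balls of bounded radius, and Section~\ref{sec3} gives the general upper bound. From \cite{CF} we take the use of distance layers and the analysis of the neighbors of a shortest path, including rerouting through such a neighbor. There, a shortest path can branch only near its ends. Here it can branch anywhere, but only $O(n)$ times, and the main new step (Claim~\ref{cl-few}) turns this into a bound on the number of shortest paths needed to reach the whole graph. Graphs resembling those of $\FF_n^{(1)}$ and $\FF_n^{(2)}$ also occur in theorems on connecting many prescribed vertices \cite{AACHS,Da}, which we do not use. Section~\ref{sec4} gives the lower bounds, and Section~\ref{sec5} completes the proofs.

\section{Induced star covers and partitions of balls}\label{sec2}

Fix $n\ge4$. For a graph $G$, let $\tau(G)$ be the least positive integer such that the neighborhood of each vertex is $\tau(G)$-colorable. Note that $\tau(G)\le\chi(G)$.

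An integer $\lambda\ge n$ is \emph{admissible} for $G$ if the following holds. Whenever $y_1,\dots,y_\lambda$ are distinct vertices with a common neighbor and $z_1,\dots,z_\lambda$ are distinct vertices, there is a set $I$ of $n$ indices such that $\{y_i:i\in I\}$ and $\{z_i:i\in I\}$ are both independent. Admissibility passes to induced subgraphs. We allow $z_i=y_i$, so for admissible $\lambda$,
\begin{equation}\label{eq-indep}
\text{any $\lambda$ vertices with a common neighbor include $n$ independent vertices.}
\end{equation}

\begin{lem}\label{lem-adm}
If $\omega(G)\le w$, then each of $n\chi(G)^2$, $R(w+1,w+1,n)$ and $\tau(G)R(w+1,n)$ is admissible for $G$.
\end{lem}

\begin{proof}
All three numbers are at least $n$. For the first, color $G$ with $\chi(G)$ colors; some $n$ indices $i$ give the same pair of colors on $(y_i,z_i)$. For the second, give the pair $\{i,j\}$ color $1$ if $y_iy_j\in E(G)$, color $2$ if $y_iy_j\notin E(G)$ and $z_iz_j\in E(G)$, and color $3$ otherwise. Colors $1$ and $2$ have no clique of size $w+1$, so color $3$ has one of size $n$. For the third, some $R(w+1,n)$ of the $y_i$ are independent, and $n$ of the corresponding $z_i$ are independent.
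\end{proof}

The next lemma uses a private-neighbor argument of the kind used by Furuya \cite{F}. We apply it only at radius two, which avoids nesting Ramsey numbers.

\begin{lem}\label{lem-ball}
Let $G$ be $S_n^*$-free, and let $\lambda$ be admissible for $G$. For $v\in V(G)$ and $r\ge1$, the ball $B_r(v)$ is dominated by a set of at most $\lambda^{r-1}$ vertices.
\end{lem}

\begin{proof}
The case $r=1$ is trivial. For $r=2$, let $Y\subseteq N(v)$ be a minimal set dominating $B_2(v)\setminus B_1(v)$. Each $y\in Y$ has a neighbor $z_y\in B_2(v)\setminus B_1(v)$ with no other neighbor in $Y$. If $|Y|\ge\lambda$, then admissibility gives $n$ pairs $(y,z_y)$ that together with $v$ induce $S_n^*$. So $Y\cup\{v\}$ has at most $\lambda$ vertices, and it dominates $B_2(v)$.

If $D$ dominates $B_r(v)$, then $B_{r+1}(v)\subseteq B_2(D)$, and $B_2(D)$ is dominated by at most $\lambda|D|$ vertices. The lemma follows by induction.
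\end{proof}

Kierstead and Penrice \cite{KP} proved that $S_n^*$-free graphs with bounded clique number have bounded chromatic number. We need an explicit bound.

\begin{lem}\label{lem-chi}
Let $G$ be $S_n^*$-free with $\omega(G)\le w$, and let $\lambda$ be admissible for $G$. Then $\chi(G)\le\lambda^{6w}$.
\end{lem}

\begin{proof}
We use induction on $w$, the case $w=1$ being clear. Put $c=\lambda^{6(w-1)}$. Each neighborhood is $c$-colorable, so each ball of radius two is $2\lambda c$-colorable by Lemma~\ref{lem-ball}.

Let $U$ be a maximal set of vertices at pairwise distance at least $3$. Then $V(G)=B_2(U)$. No vertex dominates two members of $U$, so $|U\cap B_5(u)|\le\lambda^4$ for each $u\in U$ by Lemma~\ref{lem-ball}. We can therefore split $U$ greedily into at most $\lambda^4$ classes, each with pairwise distances at least $6$. The balls of radius two about the vertices of one class are disjoint and have no edges between them. Hence $\chi(G)\le\lambda^4\cdot2\lambda c\le\lambda^{6w}$.
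\end{proof}

In a $\tilde S_n$-free graph every neighborhood is $nK_2$-free, and a better bound is available. It is a known refinement of an argument of Wagon \cite{W} (see also \cite{BC}), and we include the proof.

\begin{lem}\label{lem-wagon}
Let $m,w\ge1$. Every $mK_2$-free graph $H$ with $\omega(H)\le w$ satisfies $\chi(H)\le\binom{w+2m-3}{2m-2}$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. The bound is nondecreasing in $w$, so we may assume that $K=\{v_1,\dots,v_w\}$ is a maximum clique. For each $i$, the vertices adjacent to all of $K\setminus\{v_i\}$, including $v_i$, form an independent set. Every remaining vertex lies outside $K$ and has two non-neighbors in $K$.

For $i<j$, let $C_{ij}$ consist of the remaining vertices whose first two non-neighbors in $K$ are $v_i$ and $v_j$. Then $H[C_{ij}]$ is $(m-1)K_2$-free. Its clique number is at most $w-j+2$, because it is completely joined to $j-2$ vertices of $K$. Thus
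\begin{align*}
\chi(H)&\le w+\sum_{j=2}^{w}(j-1)\binom{w-j+2m-3}{2m-4}\\
&=\sum_{a=1}^{w}a\binom{w-a+2m-4}{2m-4}=\binom{w+2m-3}{2m-2}.\qedhere
\end{align*}
\end{proof}

Part (2) of the next lemma takes the place of \cite[Lemma~2.3]{CF}, whose bound is exponential in the clique number.

\begin{lem}\label{lem-star}
Let $x\in V(G)$ and $X\subseteq N(x)$, and put $H=G[\{x\}\cup X]$.
\begin{enumerate}[\upshape(1)]
\item We have $\insc(H)\le\tau(G)$.
\item If $G$ is $\tilde S_n$-free, then $\insp(H)\le n\tau(G)$.
\item If $G$ is $K_{1,n}$-free and $\lambda$ is admissible for $G$, then $|V(H)|\le\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X\ne\emptyset$. Let $k=\chi(G[X])\le\tau(G)$, and partition $X$ into independent sets $C_1,\dots,C_k$ so that $\sum_jj|C_j|$ is as small as possible. The stars $G[\{x\}\cup C_j]$ give (1), and (3) follows from \eqref{eq-indep}.

For (2), let $1\le j<k$. By the choice of the partition, $C_j$ dominates $C_{j+1}$. Take a minimal set $D_j\subseteq C_j$ dominating $C_{j+1}$. Each vertex of $D_j$ has a neighbor in $C_{j+1}$ with no other neighbor in $D_j$. These pairs form an induced matching in $N(x)$, so $|D_j|\le n-1$.

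Put $D_0=\{x\}$ and $D_k=\emptyset$. For $1\le j\le k$, assign each vertex of $C_j\setminus D_j$ to one of its neighbors in $D_{j-1}$. Each vertex of $D_0\cup\dots\cup D_{k-1}$, together with the vertices assigned to it, induces a star. These at most $1+(n-1)(k-1)\le n\tau(G)$ stars partition $V(H)$.
\end{proof}

\section{Induced SP-covers and SP-partitions}\label{sec3}

The following structural statement underlies all our upper bounds.

\begin{prop}\label{prop-structure}
Let $n\ge4$, let $G$ be a connected $(\{S_n^*\}\cup\FF_n^{(1)}\cup\FF_n^{(2)})$-free graph, and let $\lambda$ be admissible for $G$. Put $M=\lambda^{314n}$.
\begin{enumerate}[\upshape(i)]
\item If $G$ is $\FF_n^{(3)}$-free, then there are a set $D$ of at most $M$ vertices and a family $\PP$ of at most $2M$ isometric paths such that every vertex outside $N[D]$ lies on a member of $\PP$.
\item If $G$ is $(\FF_n^{(4)}\cup\FF_n^{(5)})$-free, then there are such $D$ and $\PP$ in which the paths are pairwise disjoint and avoid $D$.
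\end{enumerate}
\end{prop}

\begin{proof}
We begin with an arbitrary isometric path $Q=q_0q_1\cdots q_\ell$. Let $y\in N[Q]\setminus V(Q)$. The indices of its neighbors on $Q$ differ by at most two, so $N(y)\cap V(Q)$ is one of
\[
\{q_i\},\qquad\{q_i,q_{i+1}\},\qquad\{q_{i-1},q_{i+1}\},\qquad\{q_{i-1},q_i,q_{i+1}\}
\]
for some $i$. We say that $y$ has \emph{type} $1$, $2$, $4$ or $5$ \emph{at $i$}, respectively. In each case $\dist(y,q_i)\le2$.

For $0<i<\ell$, put $Y_i=N(q_{i-1})\cap N(q_{i+1})$. This set consists of $q_i$ and the vertices of type $4$ or $5$ at $i$. We define six sets of indices, all depending on $Q$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item For $t\in\{1,2,4,5\}$, $I_t$ is the set of indices at which some vertex has type $t$.
\item $I_3$ is the set of $i$ such that $Y_i$ includes $n$ independent vertices.
\item $I_0$ is the set of $i$ such that some vertex of $Y_i$ has a neighbor outside $N[Q]$.
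\end{itemize}

\begin{claim}\label{cl-index}
We have $|I_0|\le4n$. For $1\le t\le5$, if $G$ is $\FF_n^{(t)}$-free, then $|I_t|\le4n$.
\end{claim}

\begin{proof}
Suppose that $|I_t|>4n$ for some $0\le t\le5$. Discarding $0$ and $\ell$ and taking every fourth remaining element, we obtain a set $I\subseteq I_t\cap\{1,\dots,\ell-1\}$ of $n$ indices that pairwise differ by at least $4$. Let $i<j$ be in $I$.

Suppose that $t\in\{1,2\}$. For each $h\in I$, choose a vertex $y_h$ of type $t$ at $h$. Since $j-i=\dist(q_i,q_j)\le\dist(y_i,y_j)+2$, the chosen vertices are distinct and pairwise nonadjacent. Together with $Q$ they induce a member of $\FF_n^{(t)}$.

For the other cases, note that if $y\in Y_i$ and $y'\in Y_j$, then
\[
j-i+2=\dist(q_{i-1},q_{j+1})\le\dist(y,y')+2,
\]
and so
\begin{equation}\label{eq-far}
\dist(y,y')\ge4.
\end{equation}
If $t\in\{4,5\}$, adding to $Q$ one vertex of type $t$ at each $h\in I$ therefore gives an induced member of $\FF_n^{(t)}$. If $t=3$, replacing each $q_h$ with $h\in I$ by $n$ independent vertices of $Y_h$ gives an induced member of $\FF_n^{(3)}$.

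Finally, let $t=0$. For each $h\in I$, choose $y_h\in Y_h$ with a neighbor $z_h\notin N[Q]$. Replacing each such $q_h$ by $y_h$ gives a $q_0$--$q_\ell$ walk $Q'$ of length $\ell$, which must be an isometric path. By \eqref{eq-far}, the vertices $z_h$ are distinct and pairwise nonadjacent. They lie outside $Q'$, and $y_h$ is the only neighbor of $z_h$ on $Q'$. So $G$ contains a member of $\FF_n^{(1)}$, a contradiction.
\end{proof}

Call an index $j$ \emph{exposed} for $Q$ if $B_6(q_j)\not\subseteq N[Q]$.

\begin{claim}\label{cl-exposed}
At most $156n$ indices are exposed for $Q$.
\end{claim}

\begin{proof}
Let $j$ be exposed, and let $z$ be a vertex outside $N[Q]$ nearest to $q_j$. Let $y$ be the neighbor of $z$ on a shortest $z$--$q_j$ path. Then $y\in N[Q]\setminus V(Q)$ and $\dist(y,q_j)\le5$. The vertex $y$ has one of the four types at some index $i$, and $i\in I_0\cup I_1\cup I_2$ because $y$ is adjacent to $z$.

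Every neighbor $q_h$ of $y$ satisfies $|h-j|\le6$, and $i$ lies between the least and the greatest such $h$. Hence $|i-j|\le6$. By Claim~\ref{cl-index}, there are at most $13\cdot12n=156n$ possibilities for $j$.
\end{proof}

Now fix a vertex $x_0$, and let $X_j$ be the set of vertices at distance $j$ from $x_0$. For $j\ge1$, give each vertex of $X_j$ a \emph{parent} among its neighbors in $X_{j-1}$. This defines a spanning tree $T$. A \emph{root path} is a path of $T$ starting at $x_0$. Every root path is isometric in $G$. All distances below are measured in $G$.

\begin{claim}\label{cl-few}
There is a family $\QQ$ of at most $\lambda^{312n}$ root paths such that every vertex of $G$ is within distance $4$ of some member of $\QQ$.
\end{claim}

\begin{proof}
A \emph{cluster} is a subset $C$ of some $X_j$ such that $C\subseteq B_2(u)$ for some $u\in C$. Let $C^+$ be the set of vertices whose parents lie in $C$. Then $C^+\subseteq B_3(u)$. Any two vertices of $C$ are at distance at most $4$, and any two vertices of $C^+$ are at distance at most $6$.

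We build a rooted tree $T^*$ whose nodes are clusters, starting from the root $\{x_0\}$. The successors of a node $C$ are defined as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item If $C^+=\emptyset$, then $C$ is a leaf.
\item If $C^+$ is a cluster, then it is the only successor of $C$.
\item Otherwise we call $C$ \emph{splitting}. By Lemma~\ref{lem-ball}, $C^+$ can be partitioned into at most $\lambda^2$ nonempty sets, each dominated by a single vertex. These sets are clusters, and they are the successors of $C$.
\end{itemize}
By induction on $j$, the nodes at depth $j$ partition $X_j$.

Let $C_0,C_1,\dots,C_\ell$ be the path of $T^*$ from the root to a leaf. Choose a vertex $q_\ell\in C_\ell$, and let $Q=q_0q_1\cdots q_\ell$ be the root path ending at it. Then $q_j\in C_j$ for every $j$. Let $\QQ$ consist of these paths, one for each leaf. Every vertex of $G$ belongs to a node, and every node meets a member of $\QQ$. So every vertex is within distance $4$ of a member of $\QQ$.

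It remains to count the leaves. With the notation above, suppose that $C_{j-1}$ is splitting. Since $q_j\in C_{j-1}^+$ and this set is not a cluster, it has a vertex $z$ with $3\le\dist(z,q_j)\le6$. If $z$ were equal or adjacent to some $q_h$, then $z\in X_j$ would give $|h-j|\le1$, and hence $\dist(z,q_j)\le2$. Thus $z\notin N[Q]$, and $j$ is exposed for $Q$.

By Claim~\ref{cl-exposed}, each root-to-leaf path of $T^*$ has at most $156n$ splitting nodes. Each splitting node has at most $\lambda^2$ successors, and every other node has at most one. So $T^*$ has at most $(\lambda^2)^{156n}$ leaves.
\end{proof}

For $Q=q_0q_1\cdots q_\ell\in\QQ$, let $Z(Q)$ be the set of vertices $q_j$ such that $j$ is exposed or belongs to
\[
I_1\cup I_2\cup I_3\ \text{ in case (i)},\qquad I_1\cup I_2\cup I_4\cup I_5\ \text{ in case (ii)}.
\]
By Claims~\ref{cl-index} and~\ref{cl-exposed}, $|Z(Q)|\le172n$. By Lemma~\ref{lem-ball}, the set $\bigcup_{Q\in\QQ}B_4(Z(Q))$ is dominated by a set $D$ with
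\[
|D|\le172n\cdot\lambda^3\cdot\lambda^{312n}\le\lambda^{312n+8}\le M,
\]
where we used $\lambda\ge n\ge4$.

Let $v\notin N[D]$. Choose $Q\in\QQ$ and $q_j\in V(Q)$ with $\dist(v,q_j)\le4$. Then $q_j\notin Z(Q)$, so $j$ is not exposed and $v\in N[Q]$. If $v\notin V(Q)$, then $v$ has one of the four types at some index $i$, and $q_i\notin Z(Q)$ because $\dist(v,q_i)\le2$. Consequently,
\begin{equation}\label{eq-left}
v\in V(Q)\cup\bigcup_{0<i<\ell,\ i\notin I_3}Y_i\ \text{ in case (i)},\qquad v\in V(Q)\ \text{ in case (ii)}.
\end{equation}

We now prove (i). Fix $Q\in\QQ$. For $0<i<\ell$ with $i\notin I_3$, we have $|Y_i|<\lambda$ by \eqref{eq-indep}; number the vertices of each such $Y_i$. For $\varepsilon\in\{0,1\}$ and $1\le k\le\lambda$, replace $q_i$ by the $k$th vertex of $Y_i$ for every such $i$ with $i\equiv\varepsilon\pmod2$ and $|Y_i|\ge k$. No two consecutive vertices are replaced, so the result is a $q_0$--$q_\ell$ walk of length $\ell$, and hence an isometric path. These $2\lambda$ paths cover the first set in \eqref{eq-left}. Taking them for all $Q\in\QQ$ gives at most $2\lambda^{312n+1}\le2M$ paths, as required.

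For (ii), order the members of $\QQ$, and delete from each one the vertices of the earlier members. Two root paths meet in a common initial segment, so what remains of each path is a subpath or is empty. Thus $\bigcup_{Q\in\QQ}V(Q)$ is partitioned into at most $|\QQ|$ isometric paths. Deleting the vertices of $D$ leaves at most $|\QQ|+|D|\le2M$ disjoint isometric paths. By \eqref{eq-left}, they cover $V(G)\setminus N[D]$.
\end{proof}

\begin{prop}\label{prop-upper}
Let $n\ge4$, let $G$ be a connected $\OO_n(\mu)$-free graph, and let $\lambda$ be admissible for $G$. Then $\mu(G)\le\lambda^{315n}\tau(G)$.
\end{prop}

\begin{proof}
Each of $S_n^*$, $\tilde S_n$ and the members of $\FF_n^{(3)}$ contains $K_{1,n}$. Hence we may take $D$ and $\PP$ from Proposition~\ref{prop-structure}(i) if $\mu\in\{\inspc,\inpc,\ispc\}$, and from Proposition~\ref{prop-structure}(ii) if $\mu\in\{\inspp,\inpp,\ispp\}$. If $\mu\in\{\insc,\insp\}$, then $G$ is $P_n$-free, so $V(G)=B_n(v)$ for any vertex $v$. In this case we take $\PP=\emptyset$ and a dominating set $D$ with $|D|\le\lambda^{n-1}$, using Lemma~\ref{lem-ball}.

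Assign each vertex that lies neither in $D$ nor on a member of $\PP$ to one of its neighbors in $D$. Let $X_x$ be the set of vertices assigned to $x\in D$. The members of $\PP$ and the sets $\{x\}\cup X_x$ cover $V(G)$, and they partition it when $\mu$ is a partition number.

Apply Lemma~\ref{lem-star} to each set $\{x\}\cup X_x$. We use part (1) for $\inspc$ and $\insc$, and part (2) for $\inspp$ and $\insp$. For the other four invariants we use part (3) and split the set into single vertices. In every case at most $\lambda\tau(G)$ pieces are needed for each $x$. Therefore
\[
\mu(G)\le2\lambda^{314n}+\lambda^{314n+1}\tau(G)\le\lambda^{315n}\tau(G).\qedhere
\]
\end{proof}

\section{Graphs with large cover and partition numbers}\label{sec4}

We first check that the listed graphs are obstructions, using counting arguments like those in \cite[Section~4]{CF}.

\begin{lem}\label{lem-obs}
Let $n\ge4$. Every $F\in\{K_n\}\cup\OO_n(\mu)$ satisfies $\mu(F)\ge n/3$.
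\end{lem}

\begin{proof}
Restricting the pieces or requiring disjointness cannot decrease an invariant. So it suffices to bound $\insc$ for $P_n$, $\inpc$ for $K_{1,n}$, $\inspp$ for $\tilde S_n$ and the members of $\FF_n^{(4)}\cup\FF_n^{(5)}$, and $\inspc$ for the remaining graphs.

An induced star of $P_n$ has at most three vertices, and a path of $K_{1,n}$ covers at most two leaves. An induced star or path covers at most two vertices of $K_n$ and at most two leaves of $S_n^*$. In a partition of $\tilde S_n$, the piece covering the center misses a vertex of each triangle, and these $n$ vertices lie in different pieces.

Now let $F\in\FF_n^{(t)}$. For each of the $n$ attachment indices $i$, let $W_i$ consist of $p_i$ and the vertices added at $i$. These sets are pairwise at distance at least $4$, so a star meets at most one of them.

Suppose that $t=3$. The sets $W_i$ have $n^2$ vertices in total, and the vertices of one $W_i$ have the same neighborhood. An induced path covering two vertices of the same $W_i$ therefore has just three vertices. So each induced star or path covers at most $n$ of these $n^2$ vertices, and $\inspc(F)\ge n$.

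For $t\ne3$, consider a cover by induced stars and paths if $t\in\{1,2\}$, and a partition into them if $t\in\{4,5\}$. We show that each $W_i$ has a vertex of degree at most one in a piece covering it. For $t\in\{1,2\}$, the added vertex has this property because its neighborhood is a clique. For $t\in\{4,5\}$, if a vertex of $W_i$ has degree at least two in its piece, then that piece includes $p_{i-1}$ and $p_{i+1}$. This cannot hold for both vertices of $W_i$, since they would then lie in one piece, and that piece would have a cycle. A path accounts for at most two of the $n$ vertices so obtained, and a star for at most one. Hence there are at least $n/2$ pieces.
\end{proof}

The next construction gives the sharpness of our bounds.

\begin{lem}\label{lem-tree}
Let $n\ge5$ and $a=\lceil n/4\rceil-1$. Let $H$ be a graph with at least one vertex and with independence number at most $a$. Then there is a connected $\{K_{1,n},P_n\}$-free graph $G$ with
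\[
\omega(G)=\omega(H)+1,\qquad\chi(G)=\chi(H)+1,\qquad\mu(G)\ge|V(H)|^a/n.
\]
\end{lem}

\begin{proof}
Take the rooted tree of depth $a$ in which every vertex of depth less than $a$ has $|V(H)|$ children. Obtain $G$ by placing a copy of $H$ on the children of each such vertex. Every clique lies in a set formed by a vertex and its children, so $\omega(G)=\omega(H)+1$. Coloring from the root downwards gives $\chi(G)=\chi(H)+1$.

An independent set of neighbors of a vertex has at most $a$ members among its children, and at most $a$ among its parent and siblings. Since $2a<n$, the graph $G$ is $K_{1,n}$-free.

Traverse an induced path of $G$. Each step goes up to a parent, across to a sibling, or down to a child. A downward step can be followed only by a downward step, because a vertex is adjacent to all its children. By symmetry, an upward step can be preceded only by an upward step. So the path consists of at most $a$ upward steps, then steps within one copy of $H$, and then at most $a$ downward steps. An induced path of $H$ has at most $2a$ vertices. Hence the whole path has at most $4a<n$ vertices, and $G$ is $P_n$-free.

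Every induced star or path of $G$ thus has at most $n$ vertices, while $|V(G)|\ge|V(H)|^a$.
\end{proof}

We also need a lower bound for Ramsey numbers that is uniform in both arguments. It follows from the standard probabilistic argument of Erd\H{o}s \cite{E}.

\begin{lem}\label{lem-ramsey}
If $s,t\ge2$ and $\max\{s,t\}\ge3$, then $R(s,t)\ge\binom{s+t}{s}^{1/24}$.
\end{lem}

\begin{proof}
We may assume that $s\le t$. Put $y=6t/s$, $p=y^{-1/2}$ and $N=\lfloor y^{s/24}\rfloor$. Then
\[
Np^{(s-1)/2}\le y^{s/24-s/8}\le1,\qquad
\frac{p(t-1)}2\ge\frac{pt}4=\frac{s\sqrt y}{24}\ge\ln N.
\]
In the random graph on $N$ vertices with edge probability $p$, the expected total number of cliques of size $s$ and independent sets of size $t$ is at most
\[
\frac{(Np^{(s-1)/2})^s}{s!}+\frac{(Ne^{-p(t-1)/2})^t}{t!}\le\frac1{s!}+\frac1{t!}<1.
\]
So $R(s,t)\ge N+1>y^{s/24}$. Finally, $\binom{s+t}{s}\le(2et/s)^s\le y^s$.
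\end{proof}

\section{Proof of main results}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm-bound}]
(i) Apply Proposition~\ref{prop-upper} with $\lambda=n\chi(G)^2$, which is admissible by Lemma~\ref{lem-adm}. This gives $\mu(G)\le(n\chi(G)^2)^{315n}\chi(G)\le(n\chi(G))^{631n}$.

(ii) Put $\beta=\binom{n+w}{n}$. By \eqref{eq-binom}, $\binom{2n+w}{w}\le\beta^2$.

Suppose first that $\mu\notin\{\inspc,\insc\}$. Then $G$ is $\tilde S_n$-free, so its neighborhoods are $nK_2$-free. Lemma~\ref{lem-wagon} gives $\tau(G)\le\binom{2n+w}{w}\le\beta^2$. The number $\lambda=\tau(G)R(w+1,n)$ is admissible, and it is at most $\beta^3$ by \eqref{eq-ramsey}. By Proposition~\ref{prop-upper}, $\mu(G)\le\beta^{945n+2}\le\beta^{1000n}$.

Suppose next that $\mu\in\{\inspc,\insc\}$ and $w\le n$. The number $\lambda=R(w+1,w+1,n)$ is admissible, and by \eqref{eq-ramsey},
\[
\lambda\le\binom{n+2w}{w}\binom{n+w}{w}\le\binom{2n+w}{w}\beta\le\beta^3.
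\]
Lemma~\ref{lem-chi} gives $\tau(G)\le\lambda^{6n}$. Hence $\mu(G)\le\lambda^{321n}\le\beta^{963n}$.

(iii) Let $a=\lceil n/4\rceil-1$. Obtain $G_1$ from Lemma~\ref{lem-tree} with $H=aK_{k-1}$. Then $\chi(G_1)=k$ and $|V(H)|\ge nk/10\ge(nk)^{1/2}$. So $\mu(G_1)\ge(nk)^{a/2-1}\ge(nk)^{n/1000}$.

Obtain $G_2$ from Lemma~\ref{lem-tree} with a graph $H$ on $R(w,a+1)-1$ vertices that has no clique of size $w$ and no independent set of size $a+1$. Then $\omega(G_2)\le w$. Put $\beta=\binom{n+w}{n}$ again. Since $R(w,a+1)\ge3$ and $n\le4(a+1)$, Lemma~\ref{lem-ramsey} and \eqref{eq-binom} give
\[
|V(H)|\ge R(w,a+1)^{1/2}\ge\binom{a+1+w}{w}^{1/48}\ge\beta^{1/192}.
\]
As $\beta\ge n\ge4000$, we obtain $\mu(G_2)\ge\beta^{a/192-1}\ge\beta^{n/1000}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
(i) If $\HH\le\{K_n\}\cup\OO_n(\mu)$, then Theorem~\ref{thm-bound}(ii) with $w=n-1$ gives (P-$\mu$). Conversely, suppose that $\mu\le c$ on connected $\HH$-free graphs, and take $n>\max\{3c,3\}$. Every member of $\{K_n\}\cup\OO_n(\mu)$ is connected and has $\mu>c$ by Lemma~\ref{lem-obs}. So it contains a member of $\HH$.

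(ii) Every member of $\OO_n(\mu)$ is $3$-colorable. Each of (a) and (b) bounds $\mu$ by a constant on the connected $3$-colorable $\HH$-free graphs, so the argument just given yields (c). Conversely, assume (c). Theorem~\ref{thm-bound}(i) gives (b), and Lemmas~\ref{lem-adm} and~\ref{lem-chi} bound $\chi$ by a function of $\omega$, which gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-finite}]
Put $N=n(n+1)$. In a member of $\FF_N^{(t)}$, consider the attachments in positions $n,2n,\dots,n^2$ along the path. Their indices pairwise differ by at least $4n$, and each has at least $n$ path vertices on either side. So the graph contains $nF_n^{(t)}$. It follows that $\{K_n\}\cup\OO_n'(\mu)\le\{K_N\}\cup\OO_N(\mu)$, and Theorem~\ref{thm-char} gives the ``if'' part.

Conversely, let the finite family $\HH$ satisfy (P-$\mu$). The proof of Theorem~\ref{thm-char} shows that $\HH\le\{K_n\}\cup\OO_n(\mu)$ for every sufficiently large $n$. Choose such an $n$ that is at least the order of every member of $\HH$.

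Suppose that $\FF_n^{(t)}$ occurs in the definition of $\OO_n(\mu)$. Take $F\in\FF_n^{(t)}$ whose attachment indices pairwise differ by at least $3n$. It contains some $H\in\HH$. Each component of this copy of $H$ has at most $n$ vertices, so it uses added vertices from at most one attachment and is contained in $F_n^{(t)}$. There are at most $n$ components, so $nF_n^{(t)}$ contains $H$. Hence $\HH\le\{K_n\}\cup\OO_n'(\mu)$.
\end{proof}

\begin{remark}
We do not determine the best constant in the exponents of Theorem~\ref{thm-bound}. Nor do we know whether the condition $w\le n$ can be dropped from part (ii) for $\mu\in\{\inspc,\insc\}$. For these invariants, part (i) gives
\[
\chi(G)/2\le\mu(G)\le(n\chi(G))^{1000n}
\]
on connected $\OO_n(\mu)$-free graphs. So, for fixed $n$, $\mu$ is bounded by a polynomial in $\omega$ on these graphs if and only if $\chi$ is. Such a bound would follow from the polynomial form of the Gy\'arf\'as--Sumner conjecture for the tree $S_n^*$. For $n\ge5$ it would include the recent theorem of Nguyen \cite{N} on $P_5$-free graphs. For the other six invariants, Theorem~\ref{thm-bound}(ii) gives a polynomial bound in $\omega$ unconditionally, and by (iii) its degree $\Theta(n^2)$ has the right order.
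\end{remark}

\end{document}
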